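# Information Content of Many Copies and the Shape of Quantum State Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** The information content principle (ICP) bounds the non-redundant information obtainable from a system by $\log_2 d$, where $d$ is the largest number of perfectly distinguishable states. Until now it has served to exclude particular models. We show that the same inequality, imposed on independent copies of a system, classifies state spaces. The key is a coding theorem valid in every probabilistic theory: any storage rate achievable for a receiver who is told all the preceding data is achievable, with vanishing error, for a receiver who is told nothing. Consequently, ICP for copies is equivalent to the existence of entropies obeying the Holevo bound. When all effects are measurable, a two-level system obeys the principle if and only if it is a Euclidean ball, and a polytope obeys it if and only if it is a simplex. If moreover every pure state belongs to a set of $d$ perfectly distinguishable states, the principle forces the state space of a Euclidean Jordan algebra. Local tomography then leaves only complex quantum theory with superselection rules.

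*Introduction.* – The states of a qubit fill a perfectly round ball, and the textbook postulates offer no physical reason for it. Two kinds of explanation have been sought for such facts. Reconstructions obtain the formalism from operational axioms, which usually make strong demands on reversible dynamics or purification [2–6]. Principles such as information causality [7] impose one quantitative constraint instead. A generalized form of information causality fixes the quantum correlators in the simplest Bell scenario [8], but it does not single out quantum correlations in general [9].

Czekaj, Horodecki, Horodecki and Horodecki [1] proposed a principle that constrains the systems themselves, the *information content principle* (ICP). They derived it in classical and quantum theory from properties of entropy, and postulated it for elementary and composite systems alike. They found violations in regular polygons, in models with relaxed uncertainty relations and in a hidden-variable bit. Related random access bounds have been applied to polygons [10] and to the two extreme compositions of quantum systems [11]. Each of these arguments is tailored to a model. To our knowledge, the set of systems obeying ICP has remained unknown even in the two-level case.

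Here we determine it for all two-level systems and all polytopes without restrictions on effects, and we derive Jordan structure for any number of levels. The inequality is left unchanged. Its additional strength comes from a code spread over many copies, which needs neither entangled states nor entangled measurements.

*The principle for many copies.* – Let $S$ be a finite-dimensional system with state space $\Omega$ (see Appendix A). Let $d\ge2$ be the largest number of states that one measurement distinguishes perfectly. We call $d$ such states, together with their measurement, a *frame*.

A sender holds classical registers $A_1,\dots,A_n$ and prepares a state depending on their content. A receiver interested in $A_k$ performs a measurement with outcome $X_k$. ICP requires

$$\sum_k I(X_k:A_k)-I(A_1:\ldots:A_n)\le\log_2 d,\tag{1}$$

where $I(A_1:\ldots:A_n)=\sum_kH(A_k)-H(A_1\ldots A_n)$.

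Let $S^N$ denote $N$ independent copies of $S$. Its states are mixtures of product states. The copies are measured one at a time, and each choice may depend on earlier outcomes. If $S$ obeys (1), then (Appendix A)

$$d(S^N)=d^N.\tag{2}$$

We say that $S$ obeys *ICP for copies* if every $S^N$ obeys (1) with its own information content. A theory may equip its composites with more states and measurements. ICP for these richer composites implies ICP for copies whenever their information content is additive, as it is in classical and quantum theory.

The simplest use of (1) concerns almost perfect storage. Let $R(S)$ be the supremum of rates $R$ with the following property: for every $\epsilon>0$ and some $N$, one can encode at least $RN$ uniformly random bits in $S^N$ so that any prescribed bit is recovered with error probability at most $\epsilon$. ICP for copies gives $R(S)\le\log_2d$.

Now consider a seemingly much easier task. A receiver interested in $A_k$ is told $A_{<k}=(A_1,\dots,A_{k-1})$, and may use it to choose his measurement. Following [12], we call such a scheme on one copy a *serial code*. Its value is

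$$J=\sum_k I(X_k:A_k|A_{<k}).\tag{3}$$

Our central result is that, with many copies, this help can be dispensed with.

**Result 1.** *For every system and every serial code on it,*

$$R(S)\ge J.\tag{4}$$

*Consequently, the following are equivalent:*

*(a) $S$ obeys ICP for copies;*

*(b) $R(S)\le\log_2d$;*

*(c) every $S^N$ has an entropy, meaning a function $\mathcal H$ on its states, with values in $[0,N\log_2d]$, such that*

$$I(X:A)\le\mathcal H\Big(\sum_ap_a\omega_a\Big)-\sum_ap_a\mathcal H(\omega_a)\tag{5}$$

*for all finite ensembles $\{p_a,\omega_a\}$ and all measurements $X$.*

The idea is visible for two registers. Arrange the copies in a square. Let the letters $A_1$ form a codeword along each column, and the letters $A_2$ a codeword along each row. To read a row, the receiver first measures $X_1$ on all the *other* rows. One missing letter does not prevent him from decoding the columns. He thus learns the letters $A_1$ of his own row without having touched it, and can then choose the right measurements $X_2$. For $n$ registers the square becomes an $n$-dimensional grid. The proof is given in Appendices B and C.

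The passage to copies does strengthen the principle. Appendix E exhibits a system that obeys (1) for any number of observables, while its copies do not.

*State spaces allowed by ICP.* – We call a system *unrestricted* if every mathematically valid measurement is allowed. As an elementary example, let $\Omega$ be the unit ball of a norm, with no restriction on measurements. Then $d=2$, because an effect that reaches $1$ is at least $1/2$ at the centre.

Take small linearly independent vectors $x,v$ and independent uniform signs $A_1,A_2$, and put $y=A_1x+A_2v$. Let $A_3=\pm1$ with probability $(1\pm\|y\|)/2$, and send the state $A_3\,y/\|y\|$. The three measurements distinguish the ends of the diameters along $x$, $v$ and $y$, respectively. Write $\kappa(r)=1-h\big(\frac{1+r}2\big)$, where $h$ is the binary entropy. Since $I(X_2:A_2|A_1)\ge I(X_2:A_2)$, we obtain

$$R(S)\ge1+\kappa(\|x\|)+\kappa(\|v\|)-\tfrac12\kappa(\|x+v\|)-\tfrac12\kappa(\|x-v\|).\tag{6}$$

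For small $r$ we have $\kappa(r)=r^2/(2\ln2)+O(r^4)$. Hence ICP for copies demands

$$\|x+v\|^2+\|x-v\|^2\ge2\|x\|^2+2\|v\|^2.$$

Replacing $(x,v)$ by $(x+v,x-v)$ gives the opposite inequality. This is the parallelogram law, so the ball is Euclidean. In particular, the unrestricted discs $|s_x|^p+|s_z|^p\le1$ are excluded for all $p\ne2$, whereas Ref. [1] excluded $p>2$.

The general statement needs no central symmetry.

**Result 2.** *Let $S$ be unrestricted, of any finite dimension.*

*(i) If $d=2$, then $S$ obeys ICP for copies if and only if $\Omega$ is affinely equivalent to a Euclidean ball.*

*(ii) If $\Omega$ is a polytope, then $S$ obeys ICP for copies if and only if $\Omega$ is a simplex.*

*(iii) If every pure state belongs to a frame and $S$ obeys ICP for copies, then $\Omega$ is the state space of a Euclidean Jordan algebra of rank $d$.*

*(iv) The state space of every Euclidean Jordan algebra without an exceptional summand obeys ICP for copies.*

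Euclidean Jordan algebras are the direct sums of real, complex and quaternionic Hermitian matrix algebras, spin factors (whose state spaces are balls), and the exceptional algebra of $3\times3$ Hermitian octonionic matrices [13]. The frame hypothesis in (iii) holds, for instance, whenever the symmetries of $\Omega$ act transitively on pure states.

Suppose finally that the hypotheses of (iii) hold both for $S$ and for a locally tomographic composite of two copies. Then $\Omega$ consists of the block-diagonal *complex* density matrices. Blocks of size one give classical theory, and a single block gives ordinary quantum theory. All these statements are proved in Appendix D. Appendix E shows that neither unrestrictedness nor the frame hypothesis can be dropped.

*Summary.* – Ref. [1] obtained ICP from an entropy. We have shown that ICP for copies in turn produces an entropy, and that it is equivalent to a plain operational statement: random access does not increase storage capacity. Among unrestricted systems this makes bits round and polytopes classical. It yields Jordan structure whenever each pure state can be used in a frame.

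Two questions remain open. We do not know whether copies of the exceptional Jordan system obey ICP, so (iv) falls short of a full converse to (iii). Nor do we determine what follows if (1) is required only of richer composites with superadditive information content.

## Appendix A: Systems and their copies

The state space $\Omega$ is compact and convex. It spans a finite-dimensional real space $V$ and lies in the hyperplane $u=1$, where $u$ is the unit effect. We write $V_+$ for the cone it generates, and identify affine functions on $\Omega$ with linear functionals on $V$.

A measurement is a finite list of nonnegative affine functions summing to $u$. We assume that the allowed measurements separate states and are closed under random choice and classical post-processing. A frame $(\omega_i,e_i)_{i=1}^d$ satisfies $e_i(\omega_j)=\delta_{ij}$ and $\sum_ie_i=u$. All registers have finite alphabets.

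To prove (2), note first that products of frames give $d(S^N)\ge d^N$. Conversely, take a frame of $S^N$ with a uniform label $A$. We may replace each of its states by one product component, and fix the receiver's random choices.

Let $X_1,\dots,X_N$ be the successive outcomes. Given $X_{<j}$, the next copy and its measurement are determined, and the state of that copy depends only on $A$. Thus (1) with $n=1$ gives $I(X_j:A|X_{<j})\le\log_2d$. Summing over $j$ gives $\log_2d(S^N)\le N\log_2d$.

## Appendix B: From serial codes to random access

Here we prove (4). Fix a serial code and put $I_k=I(X_k:A_k|A_{<k})$.

We first make the registers independent. Let $U_k$ be a random table which lists, for each prefix $a_{<k}$, a letter drawn from $p(\cdot|a_{<k})$. Choose the tables independently and set $A_k=U_k(A_{<k})$. The registers $A_k$ then have their original joint distribution.

The average state given $U_{\le k}$ depends only on $A_{\le k}$. Therefore $H(X_k|U_{<k})=H(X_k|A_{<k})$ and $H(X_k|U_{\le k})=H(X_k|A_{\le k})$. By independence,

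$$I_k=I(U_k:Y_k),\qquad Y_k=(U_{<k},X_k).\tag{B1}$$

**Encoding.** Fix $\delta>0$ and label $N=L^n$ copies by the points $z\in\{1,\dots,L\}^n$. A *$k$-line* consists of $L$ points differing only in coordinate $k$. Each $k$-line carries its own message of

$$b_k=\max\{0,\lfloor(L-1)(I_k-2\delta)\rfloor\}$$

bits, and has its own codebook of $2^{b_k}$ words of length $L$. All letters of all codebooks are drawn independently, those on $k$-lines with the distribution of $U_k$.

The messages select one word on each line. Let $u_k(z)$ be the letter at $z$ of the word selected on the $k$-line through $z$. Copy $z$ is prepared in the state that the serial code assigns to $u_1(z),\dots,u_n(z)$.

**Decoding.** The receiver picks a point $c$ on the line he wants to read. Put

$$G_j=\{z:\ z_i=c_i\text{ for all }i<j\}.$$

He proceeds in rounds $j=1,\dots,n$. At the start of round $j$, the copies in $G_j$ are unmeasured and he has estimates of their letters $u_{<j}(z)$. This holds trivially for $j=1$.

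In round $j$ he measures each $z\in G_j$ with $z_j\ne c_j$. He uses the measurement $X_j$ prescribed by his estimate of $u_{<j}(z)$, and records the estimate and the outcome together as $y(z)$. The set $G_j$ is a union of $j$-lines, each of which now has $L-1$ measured points. On each such line he looks for the unique word $w$ satisfying

$$\sum_{z\text{ measured}}\log_2\frac{p_j(y(z)|w(z))}{p_j(y(z))}>(L-1)(I_j-\delta),\tag{B2}$$

where $p_j$ is the distribution of $(U_j,Y_j)$. If there is no unique such word, he declares an error. If $b_j=0$, he simply takes the only word.

The decoded words supply estimates of $u_j$ at the unmeasured points, which form $G_{j+1}$. After round $n$ he has decoded every line through $c$, and no copy has been measured twice.

**Error probability.** Fix $c$ and the messages. Consider an aided receiver who uses the true letters $u_{<j}(z)$ in round $j$. The two receivers act identically until the first error, so they have the same probability of making none.

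With respect to the random codebooks, all the letters $u_i(z)$ are independent. Given these letters, the copies are in a product state. Hence, on a line decoded by the aided receiver, the pairs $(u_j(z),y(z))$ are independent samples of $(U_j,Y_j)$. They are also independent of the unselected words of that line.

For the selected word, the summands in (B2) are bounded and have mean $I_j$ by (B1). By Hoeffding's inequality this word fails the test with probability at most $e^{-\gamma(L-1)}$, where $\gamma>0$ depends only on $\delta$ and the serial code.

For any other word, the product of the likelihood ratios has mean $1$. By Markov's inequality that word passes with probability at most $2^{-(L-1)(I_j-\delta)}$. The error probability for one line is therefore at most

$$\eta_L=e^{-\gamma(L-1)}+2^{-\delta(L-1)}.$$

There are $nL^{n-1}$ lines and $L^n$ choices of $c$. Averaged over codebooks and uniform messages, the sum over $c$ of the error probabilities is at most $nL^{2n-1}\eta_L$. Some fixed choice of codebooks meets this bound, which tends to zero as $L\to\infty$.

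The code stores $L^{n-1}\sum_kb_k$ bits in $L^n$ copies, so its limiting rate is at least $J-2n\delta$. Letting $\delta\to0$ proves (4).

## Appendix C: ICP and entropy

We now prove the equivalences in Result 1.

(a)⇒(b). Suppose that $m$ independent uniform bits are stored in $S^N$ with error at most $\epsilon<1/2$. Their redundancy vanishes. Hence (1), (2) and Fano's inequality give $m[1-h(\epsilon)]\le N\log_2d$.

(b)⇒(c). For a state $\omega$ of $S^N$, let $\mathcal H(\omega)$ be the supremum of $J$ over serial codes on $S^N$ with average state $\omega$. A code on $M$ copies of $S^N$ is a code on $MN$ copies of $S$. So (4), applied to $S^N$, gives

$$0\le\mathcal H\le R(S^N)\le NR(S)\le N\log_2d.$$

Take an ensemble $\{p_a,\omega_a\}$, a measurement $X$, and for each $a$ a serial code of value $J_a$ with average state $\omega_a$. Pad these codes to a common length with trivial registers, and place the register $A$ in front. The resulting serial code has average state $\sum_ap_a\omega_a$ and value $I(X:A)+\sum_ap_aJ_a$. Taking suprema gives (5).

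(c)⇒(a). This is the chain-rule argument of [1,7]. Let $\omega_{A_{\le k}}$ be the average state given $A_{\le k}$. By (5),

$$I(X_k:A_k|A_{<k})\le\mathbb E\,\mathcal H(\omega_{A_{<k}})-\mathbb E\,\mathcal H(\omega_{A_{\le k}}).$$

The left side is at least $I(X_k:A_k)-I(A_{<k}:A_k)$. Summing over $k$ bounds the left side of (1) by $N\log_2d\le\log_2d(S^N)$.

## Appendix D: State spaces allowed by ICP – details

In this appendix logarithms are natural. In parts 1–4 we assume ICP for copies, so $\Omega$ carries a function $0\le\mathcal H\le\ln d$ satisfying (5). Since measurements separate states, (5) makes $\mathcal H$ strictly concave. No smoothness is assumed.

### 1. Entropy and frames

Fix a frame and write $e(\omega)=(e_1(\omega),\dots,e_d(\omega))$. We claim that

$$\mathcal H(\omega)\le H(e(\omega)),\qquad\mathcal H\Big(\sum_ip_i\omega_i\Big)=H(p).\tag{D1}$$

The bound $\mathcal H(\sum_ip_i\omega_i)\ge H(p)$ follows from (5) for the frame measurement.

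For an arbitrary $\omega$, put $p'_i=(1-e_i(\omega))/(d-1)$. Mix $\omega$ and $\sum_ip_i'\omega_i$ with weights $1/d$ and $1-1/d$. The frame measurement has a uniform outcome on this mixture, so (5) gives

$$\ln d-\tfrac1dH(e(\omega))-\tfrac{d-1}dH(p')\le\ln d-\tfrac1d\mathcal H(\omega)-\tfrac{d-1}dH(p').$$

This proves both parts of (D1).

Strict concavity now has two consequences. First, all frames have the same barycentre $\mu=\frac1d\sum_i\omega_i$, the unique maximizer of $\mathcal H$. Second, the face $\{e_i=1\}$, on which $\mathcal H=0$, consists of $\omega_i$ alone. In particular $\omega_i$ is pure.

Next, every allowed effect $f$ satisfies

$$f(\omega_i)=0\ \Longrightarrow\ f\le u-e_i.\tag{D2}$$

Indeed, for any state $\sigma$, apply (5) and (D1) to the mixture $(1-t)\omega_i+t\sigma$. As $t\to0^+$,

$$f(\sigma)\,t\ln\tfrac1t+O(t)\le\mathcal H\big((1-t)\omega_i+t\sigma\big)\le(1-e_i(\sigma))\,t\ln\tfrac1t+O(t).$$

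Comparing the leading terms proves (D2).

From here on $S$ is unrestricted. If an affine function $b\ge0$ attains its maximum $\lambda>0$ at $\omega_i$, then (D2) for $f=u-b/\lambda$ gives

$$b\ge\lambda e_i.\tag{D3}$$

### 2. Polytopes

Let $\Omega$ be a polytope and put $\Omega_1=\{\omega:e_1(\omega)=0\}$. Let $g$ be affine, with $g\le0$ on $\Omega_1\cup\{\omega_1\}$. The function

$$f=g-g(\omega_1)e_1+C(u-e_1)$$

vanishes at $\omega_1$. For large $C$ it is positive at all other vertices, because $e_1<1$ there.

Put $m=\max f$. By (D2), $f\le m(u-e_1)$. The maximum is therefore attained in $\Omega_1$, where $f\le C$. Hence $f\le C(u-e_1)$, which means $g\le g(\omega_1)e_1\le0$ on all of $\Omega$.

By the separation theorem, $\Omega$ is the convex hull of $\Omega_1$ and $\omega_1$. So $e_1$ vanishes on every vertex except $\omega_1$, and likewise for each $e_i$. A vertex outside the frame would contradict $\sum_ie_i=u$. Thus $\Omega$ is a simplex, which is the necessity in (ii).

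### 3. Spectral decomposition

Assume now that every pure state $\omega$ belongs to a frame, and let $e_\omega$ be its effect in one such frame. Note that $e_\omega(\mu)=1/d$.

We first show that every affine function $a$ is a linear combination of the effects of one frame. Adding a constant, we may assume $a>0$ on $\Omega$. Starting from $k=0$, suppose we have pure states $\omega_1,\dots,\omega_k$, their effects $e_i=e_{\omega_i}$ with $e_i(\omega_j)=\delta_{ij}$, and numbers $\lambda_i$, such that

$$a_k=a-\sum_{i\le k}\lambda_ie_i,\qquad u_k=u-\sum_{i\le k}e_i$$

are nonnegative and vanish on $\omega_1,\dots,\omega_k$.

If $a_k\ne0$, it attains its maximum $\lambda_{k+1}>0$ at a pure state $\omega_{k+1}$. By (D3), $a_{k+1}\ge0$, and this forces $e_{k+1}(\omega_i)=0$ for $i\le k$. By (D2), $e_{k+1}\le u-e_i$, so $e_i(\omega_{k+1})=0$. Hence $u_k(\omega_{k+1})=1$, and (D3) gives $u_{k+1}\ge0$. This completes the inductive step.

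Since $u_k(\mu)=1-k/d\ge0$, the process stops, with $a=\sum_{i\le k}\lambda_ie_i$. Suppose that $u_k\ne0$, and let it be maximal at a pure state $\sigma$. As before, (D3) gives $e_\sigma(\omega_i)=0$ and then (D2) gives $e_i(\sigma)=0$, for all $i\le k$. So $a(\sigma)=0$, a contradiction. Therefore $u_k=0$ and $k=d$, and we have a frame.

Now let $\rho$ be an interior state. By concavity, $\rho$ maximizes $\mathcal H+a$ for some affine $a$. Write $a=\sum_i\lambda_ie_i$ in a frame and put $\rho'=\sum_ie_i(\rho)\omega_i$. Then $a(\rho')=a(\rho)$, and $\mathcal H(\rho')\ge\mathcal H(\rho)$ by (D1). Strict concavity gives $\rho=\rho'$. So every interior state is a mixture of the states of one frame.

The state $\mu$ is interior. Indeed, if $a=\sum_i\lambda_ie_i\ge0$ vanishes at $\mu$, then all $\lambda_i\ge0$ and $\sum_i\lambda_i=0$, so $a=0$.

Put $\mathbf 1=d\mu$, which equals $\sum_i\omega_i$ for every frame. For $x\in V$ and small $t$, the vector $\mathbf 1+tx$ is a positive multiple of an interior state. Hence

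$$\text{every }x\in V\text{ equals }\sum_ix_i\omega_i\text{ for some frame.}\tag{D4}$$

Applying the effects $e_i$ shows that $x\in V_+$ exactly when all $x_i\ge0$.

### 4. The Jordan product

For $x$ as in (D4) with positive coefficients, and $s=u(x)$, Eq. (D1) gives

$$\sum_ix_i\ln x_i=s\ln s-s\mathcal H(x/s).$$

So the left side does not depend on the choice of frame. Expanding it along $\mathbf 1+tx$ shows that $T_2(x)=\sum_ix_i^2$ and $T_3(x)=\sum_ix_i^3$ are well defined on all of $V$.

Fix $v=\sum_jv_j\omega_j$, with frame effects $e_j$, and define on $V_+\setminus\{0\}$

$$\Delta(x)=s\big[H(e(x/s))-\mathcal H(x/s)\big],\qquad s=u(x).$$

By (D1), $\Delta\ge0$. Inequality (5) says precisely that $H\circ e-\mathcal H$ is convex on $\Omega$, so its homogeneous extension $\Delta$ is convex. For each fixed $x$,

$$\Delta(\mathbf 1+tx)=\frac{t^2}2\Big[T_2(x)-\sum_je_j(x)^2\Big]-\frac{t^3}6\Big[T_3(x)-\sum_je_j(x)^3\Big]+O(t^4).\tag{D5}$$

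Write $D_vT(x)=T(x+v)+T(x-v)-2T(x)$. Convexity at the points $\mathbf 1+t(x\pm v)$ gives, for small $t$ of *either sign*,

$$0\le\frac{t^2}2\big[D_vT_2(x)-2T_2(v)\big]-\frac{t^3}6\Big[D_vT_3(x)-6\sum_jv_j^2e_j(x)\Big]+O(t^4).\tag{D6}$$

We shall use the Jordan–von Neumann argument [14] in the following form. If $q\ge0$ satisfies $q(\lambda x)=\lambda^2q(x)$ and the parallelogram law, then $q$ is a quadratic form. Indeed, its polarization is biadditive, and positivity gives the Cauchy–Schwarz bound. That bound upgrades rational linearity to real linearity.

**Second order.** Eq. (D6) gives $D_vT_2(x)\ge2T_2(v)$ for all $x,v$. Replacing $(x,v)$ by $(x+v,x-v)$ reverses this inequality. Thus equality holds, and $T_2(x)=\langle x,x\rangle$ for an inner product.

By (D5), the quadratic form $\langle x,x\rangle-\sum_je_j(x)^2$ is nonnegative. It vanishes at each $\omega_j$, which therefore lies in its kernel. This says that $e_j(x)=\langle\omega_j,x\rangle$.

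**Third order.** The $t^2$ term of (D6) is now zero. Since $t$ takes both signs, the $t^3$ term vanishes too:

$$D_vT_3(x)=6\langle x,v^2\rangle,\qquad v^2:=\sum_jv_j^2\omega_j.\tag{D7}$$

In particular $v^2$ does not depend on the frame used.

The right side of (D7) is linear in $x$, so $D_wD_vT_3=0$. Expanding the differences gives the identity $D_wD_v=D_{v+w}+D_{v-w}-2D_v-2D_w$. Hence

$$(v+w)^2+(v-w)^2=2v^2+2w^2.$$

For $x\in V_+$ the function $v\mapsto\langle x,v^2\rangle$ is nonnegative and homogeneous of degree two, so it is a quadratic form. Since $V_+$ spans $V$, the product

$$v\circ w=\tfrac14\big[(v+w)^2-(v-w)^2\big]$$

is bilinear and commutative. On the span of any frame it is coordinatewise multiplication, and $\mathbf 1$ is its unit.

**Jordan identity.** Now $T_3(x)=\langle x,x^2\rangle$ is a cubic form. By (D7), its symmetric trilinear form is $\langle x,v\circ w\rangle$. So each operator $L_x:y\mapsto x\circ y$ is self-adjoint.

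By (D4), $x^2\circ x^2=x\circ(x\circ x^2)$ for all $x$. Differentiating in $x$ gives

$$4L_{x^2}L_x-L_xL_{x^2}=L_{x^3}+2L_x^3.$$

The right side is self-adjoint. Subtracting the adjoint equation leaves $5[L_{x^2},L_x]=0$, which is the Jordan identity.

Thus $V$ is a Euclidean Jordan algebra, and by (D4) its cone of squares is $V_+$. The states of a frame are orthogonal idempotents summing to $\mathbf 1$, and they are primitive because they are pure. So the rank is $d$ and $u$ is the trace. This proves (iii).

For $d=2$ the frame hypothesis is automatic. A supporting hyperplane at a pure state gives an affine function with range $[0,1]$ that equals $1$ there. Any state where this function vanishes completes a frame. By (D4), a vector with $u(x)=1$ is then a state exactly when $\langle x,x\rangle=x_1^2+x_2^2\le1$. So $\Omega$ is a ball, which is the necessity in (i).

### 5. The converse

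Let $V$ be a Euclidean Jordan algebra of rank $r$ without an exceptional summand. Each simple summand embeds unitally, as a Jordan algebra, in complex Hermitian matrices. On it the matrix trace is a positive multiple of the Jordan trace [13]. Rescaling the block traces gives an embedding $\pi$ and a trace $\tau$ with $\tau(\pi(x)\pi(y))=\operatorname{tr}(x\circ y)$ and $\tau(1)=r$.

Under $\pi^{\otimes N}$, measurements on $S^N$ become quantum measurements, and states become densities $0\le\rho\le1$ with respect to $\tau^{\otimes N}$. The function $-\tau^{\otimes N}(\rho\ln\rho)$ takes values in $[0,N\ln r]$, and $r\le d$ because a Jordan frame is perfectly distinguishable.

This function differs by an affine term from the von Neumann entropy of the corresponding density matrix. It therefore satisfies (5), by Holevo's theorem [15]. Result 1 now gives (iv). Balls and simplices are special cases, which completes (i) and (ii).

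### 6. Composite systems

By a locally tomographic composite we mean a system in $V\otimes V$ whose states include all products, are normalized by $u\otimes u$, and are nonnegative on products of effects. Suppose that $S$ and such a composite both have Jordan state spaces. We show that every simple summand of $V$ is a complex Hermitian matrix algebra. For rank one there is nothing to prove.

Let $V_1$ be a simple summand of rank $r\ge2$, with trace $u_1$. The face $\{u_1\otimes u_1=1\}$ is a locally tomographic composite of two copies of $V_1$. Being a face of a Jordan state space, it is the state space of a Jordan algebra $W$.

Products of pure states are pure, form a connected set, and span $W$. Each pure state lies in one simple summand, so $W$ is simple. The product of two Jordan frames consists of $r^2$ perfectly distinguishable pure states with an interior barycentre. So $W$ has rank $r^2$.

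A simple algebra of rank $r$ has dimension $r+a\binom r2$ for a positive integer $a$. Here $a\in\{1,2,4,8\}$ if $r=3$ and $a\in\{1,2,4\}$ if $r\ge4$, and $a=2$ is the complex case [13]. If $a'\in\{1,2,4\}$ is the constant of $W$, then $\dim W=(\dim V_1)^2$ becomes

$$4a+a^2(r-1)=2a'(r+1).$$

For $a=1$ the left side is below $2(r+1)$, and for $a\ge4$ it exceeds $8(r+1)$. For $a=3$ we must have $r=2$, and the left side is odd. Hence $a=2$.

## Appendix E: Examples that delimit the results

**One copy is not enough.** Take a triangle whose only measurements are two binary observables $X,Z$ and their classical processings. Let its vertices $\omega_1,\omega_2,\sigma$ have

$$\big(P(X=1),P(Z=1)\big)=(0,0),\quad(1,\tfrac12),\quad(\tfrac12,\tfrac34).$$

The left side of (1) equals $H(A_1\ldots A_n)-\sum_kH(A_k|X_k)$. It does not decrease if each $X_k$ is replaced by the better of $X$ and $Z$, or if registers read by the same observable are merged. So it suffices to bound $H(AB)-H(A|X)-H(B|Z)$.

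Write $q_x=p(a|X=x)$ and $r_z=p(b|Z=z)$. By Jensen's inequality, this quantity is at most $\log_2\sum_{a,b}m_{ab}$, where maximizing over the three vertices gives

$$m_{ab}=\max\big\{q_0r_0,\ q_1\sqrt{r_0r_1},\ \sqrt{q_0q_1}\,r_0^{1/4}r_1^{3/4}\big\}.$$

By the arithmetic–geometric mean inequality, the third entry is at most $q_1\sqrt{r_0r_1}+q_0r_1/4$. Therefore

$$\sum_am_{ab}\le\sqrt{r_0r_1}+\max\{r_0,r_1/4\}\le\tfrac12(3r_0+r_1).$$

The right side sums to $2$ over $b$. Hence $d=2$, and one copy obeys (1) for every $n$.

However, $\omega_1,\omega_2$ form a frame with $e_1=[X=0]$. The effect $f=[Z=1]$ vanishes at $\omega_1$, while $f(\sigma)=3/4>1/2=1-e_1(\sigma)$. This contradicts (D2), so some $S^N$ violates ICP.

**Unrestrictedness is needed.** The octahedron of qubit stabilizer states with Pauli measurements is part of quantum theory and has $d=2$. It thus obeys ICP for copies. Every pure state belongs to a frame, but the octahedron is not a Jordan state space.

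**The frame hypothesis is needed.** Let $E$ consist of the real symmetric $3\times3$ matrices with vanishing $(1,3)$ entry. Let $\Omega$ consist of the restrictions of qutrit states to $E$. The nonnegative affine functions are exactly the positive matrices in $E$. So all measurements of this unrestricted system are quantum, $d=3$, and ICP for copies holds.

The effects of any frame must be three orthogonal rank-one projectors in $E$. The matrix $|1\rangle\langle2|+|2\rangle\langle3|+\text{h.c.}$ lies in $E$, but the projector onto its nondegenerate eigenvector $(1,\sqrt2,1)$ does not. This matrix is therefore not a combination of the effects of one frame, and $\Omega$ is not a Jordan state space.

## Appendix F: Relation to earlier axioms and principles

Serial encodings and the entropic bound on quantum random access codes come from Ambainis, Nayak, Ta-Shma and Vazirani [12]. Conditioning on preceding data also appears in extended information causality [16], where it is adopted as a strengthened statement of the principle. Result 1 derives the conditional, adaptive inequality for systems from the unconditional one. Its proof combines product codes and multistage decoding [17] with standard random coding. The new element is the order of measurements, which delivers the side information before the target copies are touched.

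It is well known that a well-behaved entropy implies inequalities of this kind [1,7,18]. The function built in Appendix C is the limit of the iteration of Kimura, Ishiguro and Fukui [19], started from zero. Eq. (4) shows that its values are achievable storage rates.

The closest geometric result is due to Harremoës [20]. He showed that a rank-two state space with a strict monotone Bregman divergence is a ball, and asked about higher rank. There the divergence and its monotonicity are assumptions. Here the entropy is obtained from an inequality on measurement statistics.

Jordan structure has also been derived from spectrality with strong symmetry [5], and from homogeneity with pure transitivity [6]. Result 2(iii) assumes no spectrality, homogeneity or symmetry. The subtraction of minimal effects in Appendix D3 is close to an idea of Niestegge [21], and the passage from power associativity to the Jordan identity is classical [13]. That local tomography selects the complex case is known [6,22], and Appendix D6 is included for completeness.

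Finally, Streltsov [23] showed that information causality together with a given network correlation certifies a quantum *subtheory*. Result 2 assumes no correlations and describes the entire state space.

## References

[1] L. Czekaj, M. Horodecki, P. Horodecki and R. Horodecki, arXiv:1403.4643.

[2] L. Hardy, arXiv:quant-ph/0101012.

[3] Ll. Masanes and M. P. Müller, New J. Phys. **13**, 063001 (2011).

[4] G. Chiribella, G. M. D'Ariano and P. Perinotti, Phys. Rev. A **84**, 012311 (2011).

[5] H. Barnum and J. Hilgert, arXiv:1904.03753.

[6] H. Barnum, C. Ududec and J. van de Wetering, arXiv:2306.00362.

[7] M. Pawłowski *et al.*, Nature **461**, 1101 (2009).

[8] M. Gachechiladze and N. Miklin, arXiv:2609.10508.

[9] M. Pompili and M. Weilenmann, arXiv:2610.06604.

[10] S. Massar and M. K. Patra, arXiv:1403.2509.

[11] R. K. Patra *et al.*, arXiv:2208.13996.

[12] A. Ambainis, A. Nayak, A. Ta-Shma and U. Vazirani, Proc. STOC (1999) and J. ACM **49**, 496 (2002); A. Nayak, Proc. FOCS (1999).

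[13] P. Jordan, J. von Neumann and E. Wigner, Ann. Math. **35**, 29 (1934); J. Faraut and A. Korányi, *Analysis on Symmetric Cones* (Oxford, 1994).

[14] P. Jordan and J. von Neumann, Ann. Math. **36**, 719 (1935).

[15] A. S. Holevo, Probl. Inf. Transm. **9**, 177 (1973).

[16] N. Miklin, P. Jain and M. Gachechiladze, arXiv:2602.10206; P. Jain, N. Miklin and M. Gachechiladze, arXiv:2606.02416.

[17] P. Elias, IRE Trans. Inf. Theory **4**, 29 (1954); H. Imai and S. Hirakawa, IEEE Trans. Inf. Theory **23**, 371 (1977).

[18] H. Barnum *et al.*, arXiv:0909.5075; S. W. Al-Safi and A. J. Short, Phys. Rev. A **84**, 042323 (2011).

[19] G. Kimura, J. Ishiguro and M. Fukui, arXiv:1604.08009.

[20] P. Harremoës, arXiv:1707.03222 and arXiv:2002.02895.

[21] G. Niestegge, *Quantum transition probability in convex sets and self-dual cones*, preprint (2023).

[22] H. Barnum and A. Wilce, arXiv:1202.4513; G. Niestegge, arXiv:2001.11421.

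[23] A. Streltsov, arXiv:2612.41279.
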